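\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\title[ABUNDANCE FROM A SINGLE FIBER]
{Abundance from a single fiber in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\OO}{\mathcal O}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\fff}{\overline{\mathbb F}_p}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{step}{Step}

\begin{document}

\begin{abstract}
Let $L$ be a nef divisor of numerical dimension one on a normal projective variety in positive characteristic, and consider a fibration whose generic fiber is not $L$-trivial. We prove that $L$ is semi-ample on the generic fiber as soon as it is semi-ample on one closed fiber. We deduce an abundance theorem in arbitrary numerical dimension: over the algebraic closure of a finite field, an effective divisor whose normal bundle is numerically the restriction of a semi-ample divisor is abundant, provided that this normal bundle is not numerically trivial.
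\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Tanaka proved in \cite{Tanaka} that, on a normal projective surface over $\fff$, every nef divisor of the form $K_X+\Delta$ with $\Delta\geq 0$ is semi-ample. The big case holds for any nef divisor, and Keel's theorem \cite{Keel} gives a criterion for nef and big divisors in every dimension. Much less is known about divisors which are not big. Totaro \cite{Totaro} found a curve $C$ with $C^2=0$ on a surface over $\fff$ such that no multiple of $C$ moves.

In this paper, we show that this failure of abundance is rigid in complete families. The results hold in every dimension and every positive characteristic, and they involve no condition on the canonical divisor. Throughout, $k$ is an algebraically closed field of characteristic $p>0$, and $\nu$ denotes the numerical dimension.

\begin{thm}[Single fiber theorem]\label{0main}
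Let $f:X\to S$ be a morphism of normal projective varieties over $k$ with $f_*\OO_X=\OO_S$. Let $L$ be a nef Cartier divisor on $X$ with $\nu(L)=1$. Assume that $L|_{X_s}$ is semi-ample for one closed point $s\in S$. Then the following assertions hold.
\begin{enumerate}
\item The restriction of $L$ to the generic fiber is semi-ample or numerically trivial.
\item If $k=\fff$ and $S$ is a curve, then $L$ is $f$-semi-ample. In particular, $L$ is semi-ample on every fiber.
\end{enumerate}
\end{thm}

The fiber $X_s$ may be reducible and non-reduced. Semicontinuity carries sections from the generic fiber to a special one; the theorem goes in the opposite direction.

The assumption $\nu(L)=1$ on the total space cannot be dropped (Example~\ref{example}). For an arbitrary nef divisor, we still obtain a non-vanishing theorem.

\begin{thm}[Non-vanishing theorem]\label{0nonv}
Let $f:X\to T$ be a morphism from a smooth projective variety over $k$ to a smooth projective curve with $f_*\OO_X=\OO_T$. Let $L$ be a nef Cartier divisor on $X$. Assume that, on one closed fiber, $L$ is semi-ample and defines a morphism with one-dimensional image. Then the restriction of $L$ to the generic fiber is numerically equivalent to an effective $\Q$-divisor.
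\end{thm}

By a theorem of Zariski and Fujita (\cite{Zariski}, \cite{Fujita1}), an effective divisor with ample normal bundle is semi-ample. Theorem~\ref{0main} allows us to treat normal bundles which are far from ample.

\begin{thm}[Abundance theorem]\label{0abundance}
Let $X$ be a normal projective variety over $k$ and let $D$ be an effective $\Q$-Cartier $\Q$-divisor. Let $M$ be a semi-ample $\Q$-divisor on $X$ which is not numerically trivial on $\Supp D$. Assume one of the following conditions{\em:}
\begin{enumerate}
\item[(TO)] $D-M$ is torsion on $\Supp D$.
\item[(FP)] $k=\fff$ and $D\cdot C=M\cdot C$ for every curve $C\subset\Supp D$.
\end{enumerate}
Then $D$ is nef and $\kappa(D)=\nu(D)$. If moreover $k=\fff$ and $\nu(D)=2$, then $D$ is semi-ample.
\end{thm}

Totaro's example satisfies (FP) with $M=0$, so the non-triviality of $M$ is necessary. Another consequence of Theorem~\ref{0main} is a Lefschetz theorem.

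\begin{cor}\label{0lefschetz}
Let $X$ be a normal projective variety over $k$ with $\dim X\geq 3$, and let $L$ be a nef Cartier divisor with $\nu(L)=1$. If $L$ is semi-ample on one effective ample divisor, however singular, then $L$ is semi-ample.
\end{cor}

The proof of Theorem~\ref{0main} compares two growth rates. Let $a$ and $b$ be independent sections of $L$ on the special fiber of a family over a curve. If $p^v$ divides both $j$ and $m$, then $a^jb^{m-j}$ extends to the $p^v$-th thickening of the fiber. There are about $m/p^v$ such monomials, so each value of $v$ contributes about $m$ sections on a thick fiber. If the generic fiber had few sections, then these would produce torsion of length about $m\log m$ in $R^1f_*\OO_X(mL)$. On the other hand, Fujita's vanishing theorem bounds this torsion by a constant multiple of $m$.

These results fall short of the two central problems of the subject. We do not prove the abundance conjecture in higher dimension, and we do not decide Keel's question \cite[Question~0.9]{Keel} whether a strictly nef divisor on a smooth projective surface over $\fff$ is ample. We also do not know whether Theorem~\ref{0main} has an analogue in numerical dimension at least two.

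\subsection{Overview of related literature}

\subsubsection{Divisors with torsion normal bundle}
Mumford \cite{Mumford} and Ma\c{s}ek \cite{Masek} showed that curves of canonical type move, by producing many sections on their thickenings and comparing with the Riemann--Roch formula. This result is used in \cite{Tanaka}, and our count is inspired by the argument. Totaro \cite{Totaro} developed an obstruction theory for moving divisors; see also \cite{Langer}. Du \cite{Du} recently proved a logarithmic upper bound for $h^1(-mL)$ when $\nu(L)=1$ and the nef dimension of $L$ is greater than one. These works thicken a divisor on which $L$ is numerically trivial. We thicken a fiber on which $L$ is not numerically trivial.

\subsubsection{Semi-ampleness in families}
Lifting sections to thickenings by Frobenius is the method of \cite{Keel}. The closest result to Theorem~\ref{0main} known to us is the theorem of Cascini and Tanaka \cite{CT}: a line bundle is relatively semi-ample if it is semi-ample on the fibers over all points, closed or not. It needs no global positivity, but it takes the generic fiber as part of the hypothesis. Corollary~\ref{0lefschetz} is related to Sommese's extension theorem \cite{Sommese} for morphisms from ample divisors of complex manifolds, which requires fibers of dimension at least two.

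\subsubsection{The abundance conjecture}
For log canonical threefolds, abundance is proved for $p>42$ in \cite{BWX}, and the case $\nu=1$ is treated for $p>3$ in \cite{OpenAI}. We do not use these results.

\subsection{Overview of contents}
Section~2 fixes the notation and lists the results which we quote. Section~3 contains standard lemmas on nef divisors, with proofs. In Section~4, we count sections on thickened fibers and prove Theorem~\ref{0main} and Corollary~\ref{0lefschetz}. Theorem~\ref{0nonv} is proved in Section~5. In Section~6, we prove Theorem~\ref{0abundance} and give an example.

\section{Notation and known results}

\subsection{Notation}
A {\em variety} is an integral separated scheme of finite type over a field. The field is $k$ unless we say otherwise. A {\em fibration} is a morphism $f:X\to S$ of normal projective varieties with $f_*\OO_X=\OO_S$. Its generic fiber $X_\eta$ is a normal projective variety over the function field of $S$. A divisor is {\em vertical} if its support does not dominate $S$. When the base is a curve, $F$ denotes a closed fiber.

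Let $L$ be a nef divisor on a projective variety of dimension $n$, and let $H$ be ample. We set
$$\nu(L):=\max\{i\mid L^i\cdot H^{n-i}>0\}.$$
Every subvariety $Z$ is a component of a complete intersection of multiples of $H$. Since $aH-L$ is ample for $a\gg0$, it follows that
\begin{equation}\label{sub}
L^i\cdot H^{\dim Z-i}\cdot Z=0\qquad\text{for }\nu(L)<i\leq\dim Z.
\end{equation}
In particular, $\nu$ does not increase under pull-back, and $\nu(L)=0$ if and only if $L\equiv0$. The Iitaka dimension satisfies $\kappa(L)\leq\nu(L)$. Both numbers are unchanged by pull-back under a surjective morphism of normal projective varieties.

\subsection{Known results}

\begin{fact}[{\cite[Lemma~1.4]{Keel}}]\label{frob}
Let $h:V'\to V$ be a finite universal homeomorphism of projective schemes over a field of characteristic $p$. There is a power $q$ of $p$ such that, for every line bundle $L$ on $V$, the $q$-th power of each section of $h^*L$ is the pull-back of a section of $L^{\otimes q}$.
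\end{fact}

Thus being semi-ample, or torsion, on a closed subscheme depends only on its support.

\begin{fact}[Fujita's vanishing theorem, \cite{Fujita2}]\label{fujita}
Let $\mathcal F$ be a coherent sheaf on a projective variety $X$. There is a very ample divisor $A$ such that $H^i(X,\mathcal F(A+N))=0$ for all $i>0$ and all nef Cartier divisors $N$.
\end{fact}

\begin{fact}[Hodge index theorem, {\cite[Expos\'e~XIII, \S7]{SGA6}}]\label{hodge}
Let $V$ be a projective variety of dimension $d\geq2$ over a field, and let $N_1,\dots,N_{d-2}$ be nef divisors. The form
$$q(x,y)=x\cdot y\cdot N_1\cdots N_{d-2}$$
on $N^1(V)_\R$ has at most one positive eigenvalue. If all the $N_i$ are equal to one ample divisor, then $q$ is non-degenerate.
\end{fact}

\begin{fact}[Siu's inequality, {\cite[Theorem~2.2.15]{Lazarsfeld}}]\label{siu}
Let $A$ and $B$ be nef $\R$-divisors on a projective variety of dimension $n$. If $A^n>nA^{n-1}\cdot B$, then $A-B$ is big.
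\end{fact}

The proof in \cite{Lazarsfeld} does not depend on the characteristic.

\begin{fact}[{\cite[Lemma~2.16]{Keel}, \cite{Artin}, \cite[Section~4]{Tanaka}}]\label{fp}
Let $k=\fff$.
\begin{enumerate}
\item A numerically trivial line bundle on a projective scheme is torsion.
\item A nef and big $\Q$-divisor on a normal projective surface is semi-ample.
\end{enumerate}
\end{fact}

\section{Nef divisors}

\subsection{Growth of cohomology}
The following estimate goes back to Fujita \cite{Fujita1}.

\begin{lem}\label{growth}
Let $L$ be a nef Cartier divisor with $\nu(L)\leq1$ on a projective variety $X$. For every coherent sheaf $\mathcal F$ and every $i$, we have $h^i(X,\mathcal F(mL))=O(m)$.
\end{lem}

\begin{proof}
We use induction on $\dim\Supp\mathcal F$. Take $A$ as in Fact~\ref{fujita}. A general section of $A$ gives an exact sequence
$$0\to\mathcal F\to\mathcal F(A)\to\mathcal G\to0$$
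with $\dim\Supp\mathcal G<\dim\Supp\mathcal F$. For $i>0$, we obtain
$$h^i(\mathcal F(mL))\leq h^{i-1}(\mathcal G(mL))=O(m).$$
For $i=0$, we have $h^0(\mathcal F(mL))\leq\chi(\mathcal F(A+mL))$. By the Riemann--Roch theorem \cite[Corollary~18.3.1]{Fulton}, the right hand side is a polynomial in $m$ whose coefficient of $m^j$ is a linear combination of numbers $L^j\cdot Z$ with $\dim Z=j$. These vanish for $j\geq2$ by (\ref{sub}).
\end{proof}

\subsection{Descent}
The arguments of this subsection are modelled on \cite[Proposition~2.1]{Kawamata}. If $g:V\to Y$ is an equidimensional fibration, then every vertical prime divisor dominates a prime divisor of $Y$. Hence the pull-back of a Weil divisor on $Y$ is well defined.

\begin{lem}\label{zariski}
Let $g:V\to Y$ be an equidimensional fibration over a field. Let $G$ be a vertical $\Q$-Cartier $\Q$-divisor which is $g$-nef. Then $G=g^*G_Y$ for a Weil $\Q$-divisor $G_Y$ on $Y$.
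\end{lem}

\begin{proof}
Let $e$ be the dimension of the fibers. If $e=0$, then $g$ is an isomorphism, so assume $e\geq1$. It suffices to work over $\Spec\OO_{Y,P}$ for each prime divisor $P$ of $Y$. After adding a multiple of the closed fiber $V_P$, we may assume that $G$ is effective and that its support omits some component of $V_P$. We claim that $G=0$.

Otherwise, since $V_P$ is connected, some component $Q$ of $V_P$ meets $\Supp G$ without being contained in it. Then $G\cdot H^{e-1}\cdot Q>0$ for an ample divisor $H$. The other components give non-negative numbers, so $G\cdot H^{e-1}\cdot V_P>0$. By flatness, this number can be computed on the generic fiber, where it is zero. This is a contradiction.
\end{proof}

\begin{lem}\label{pencil}
Let $L$ be a nef Cartier divisor on a normal projective variety $V$ over a field. If $\nu(L)=1$ and $\kappa(L)\geq1$, then $L$ is semi-ample.
\end{lem}

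\begin{proof}
We may assume $d:=\dim V\geq2$. We resolve a pencil in some $|mL|$ and take the Stein factorization. This gives a birational morphism $\mu:V'\to V$ and a fibration $h:V'\to Z$ onto a curve such that $m\mu^*L\sim h^*A+G$, where $A$ is ample and $G\geq0$. For an ample divisor $H$ on $V'$, we have
$$0=(m\mu^*L)^2\cdot H^{d-2}\geq m\mu^*L\cdot h^*A\cdot H^{d-2}=G\cdot h^*A\cdot H^{d-2}.$$
Thus $G$ is vertical. By Lemma~\ref{zariski}, $G$ is the pull-back of an effective $\Q$-divisor on $Z$. Hence $\mu^*L$ is semi-ample, and so is $L$ because $V$ is normal.
\end{proof}

\begin{prop}\label{descent}
Let $L$ be a nef $\Q$-Cartier $\Q$-divisor on a normal projective variety $X$. Let $\mu:\widetilde X\to X$ be a birational morphism and let $g:\widetilde X\to Y$ be a fibration. Assume that $\mu^*L$ is $\Q$-linearly equivalent to a vertical divisor. Then the following assertions hold.
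\begin{enumerate}
\item After replacing $\widetilde X$ and $Y$ by higher birational models, $g$ is equidimensional and $\mu^*L\sim_\Q g^*L_Y$ for a Weil $\Q$-divisor $L_Y$. If $\dim Y=2$, we can take $Y$ smooth.
\item If $\nu(L)=\dim Y\geq1$, then $\kappa(L)=\dim Y$.
\item If $k=\fff$, $\dim Y=2$ and $\nu(L)\geq2$, then $L$ is semi-ample.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By flattening \cite{RG}, the main component of $\widetilde X\times_YY'$ is flat over $Y'$ for a suitable birational model $Y'$, and then also for all higher ones. We take $Y'$ normal, and smooth if it is a surface. We normalize the main component and apply Lemma~\ref{zariski}.

(2) Put $G:=g^*L_Y$. Let $Z$ be the normalization of a general complete intersection of dimension $\dim Y$ in $\widetilde X$. Then $Z\to Y$ is generically finite and $G|_Z$ is nef and big. Let $\varphi\in k(Z)$ be a section of $mG|_Z$, where $m$ is sufficiently divisible. By looking at the valuations of $k(Z)$ above each prime divisor of $Y$, we see that the $i$-th coefficient of the minimal polynomial of $\varphi$ over $k(Y)$ is a section of $imL_Y$. Hence the section ring of $L_Y$ has transcendence degree $\dim Y+1$, as does that of $G|_Z$. Since $g$ is equidimensional, sections of $mL_Y$ pull back to sections of $mG$. Therefore $\kappa(L)\geq\dim Y=\nu(L)$.

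(3) The divisor $L_Y$ on the smooth surface $Y$ is nef, and $L_Y^2>0$. It is semi-ample by Fact~\ref{fp}. Hence so are $\mu^*L$ and $L$.
\end{proof}

\begin{rem}\label{relative}
Let $f:X\to S$ be a fibration and let $L$ be a nef divisor such that $L|_{X_\eta}$ is semi-ample of numerical dimension one. Let $X_\eta\to Z$ be the associated fibration onto a curve. Let $Y$ be a normal projective model over $S$ of the function field of $Z$, and let $\widetilde X$ be the normalized graph of $X\dashrightarrow Y$. Then $\dim Y=\dim S+1$, and Proposition~\ref{descent} applies to $L+f^*A$ for every nef divisor $A$ on $S$.
\end{rem}

\section{Single fiber theorem}

\subsection{Sections on thickened fibers}
The following inequality is the key to this paper. It does not require $L$ to be nef.

\begin{prop}\label{key}
Let $f:X\to T$ be a fibration onto a curve, let $F$ be a closed fiber, and let $L$ be a Cartier divisor on $X$. Assume that there are $a,b\in H^0(F,L|_F)$ such that $a/b$ is a non-constant rational function on some component of $F_{\rm red}$. Then, for every $e\geq1$ and every positive multiple $m$ of $p^e$,
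$$p^e\,h^0(X_\eta,mL)+h^1(X,mL)\ \geq\ \Big(1-\frac1p\Big)em.$$
Here $h^0(X_\eta,mL)$ is the dimension over $k(T)$.
\end{prop}

\begin{proof}
Let $R$ be the local ring of $T$ at the point $f(F)$, with uniformizer $z$. The subscheme $\ell F$ is defined by $z^\ell=0$. We estimate $h^0(p^eF,mL)$ from both sides.

\setcounter{step}{0}
\begin{step}
In this step, we prove that
$$h^0(p^eF,mL)\leq p^e\,h^0(X_\eta,mL)+h^1(X,mL).$$

Put $X_R:=X\times_T\Spec R$. Multiplication by $z^{p^e}$ gives an exact sequence
$$0\to H^0(X_R,mL)/z^{p^e}\to H^0(p^eF,mL)\to H^1(X_R,mL)_{\rm tors}.$$
The $R$-module $H^0(X_R,mL)$ is free of rank $h^0(X_\eta,mL)$. The last term is the stalk of a skyscraper subsheaf of $R^1f_*\OO_X(mL)$, so its length is at most $h^0(T,R^1f_*\OO_X(mL))$. Since $T$ is a curve, the Leray spectral sequence shows that this number is at most $h^1(X,mL)$.
\end{step}

\begin{step}
In this step, we prove that $h^0(p^eF,mL)\geq(1-1/p)em$.

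For $\ell\geq1$, let $I_\ell$ be the image of $H^0(\ell F,mL)\to H^0(F,mL)$. Since $z$ is a non-zero divisor, we have an exact sequence
$$0\to H^0((\ell-1)F,mL)\overset{z}\to H^0(\ell F,mL)\to I_\ell\to0.$$
Therefore
$$h^0(p^eF,mL)=\sum_{\ell=1}^{p^e}\dim I_\ell.$$

Fix $v$ with $1\leq v\leq e$ and put $m':=m/p^v$. The formula $u\mapsto u^{p^v}$ defines a ring homomorphism $\OO_F\to\OO_{p^vF}$. Thus the $p^v$-th power of any section of $m'L$ on $F$ extends to a section of $mL$ on $p^vF$. In particular, $I_{p^v}$ contains the sections
$$(a^jb^{m'-j})^{p^v}\qquad(0\leq j\leq m').$$
They are linearly independent, because $a/b$ is transcendental over $k$ on a component of $F_{\rm red}$. Hence $\dim I_\ell\geq m/p^v$ for $\ell\leq p^v$. Summing over the ranges $p^{v-1}<\ell\leq p^v$, we obtain
$$\sum_{\ell=1}^{p^e}\dim I_\ell\geq\sum_{v=1}^e(p^v-p^{v-1})\frac m{p^v}=\Big(1-\frac1p\Big)em.$$
\end{step}
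The two steps give the assertion.
\end{proof}

\begin{thm}\label{curvecase}
Let $f:X\to T$ be a fibration onto a curve. Let $L$ be a nef Cartier divisor with $\nu(L)=1$ and $L|_{X_\eta}\not\equiv0$. If $L$ is semi-ample on one closed fiber $F$, then $L|_{X_\eta}$ is semi-ample.
\end{thm}

\begin{proof}
Let $n=\dim X$ and let $H$ be ample. We have $L\cdot F\cdot H^{n-2}>0$, since this number can be computed on $X_\eta$. After replacing $L$ by a multiple, $L|_F$ is globally generated, and it defines a morphism which is non-constant on some component of $F_{\rm red}$. So Proposition~\ref{key} applies.

By Lemma~\ref{growth}, there is a positive integer $c$ with $h^1(X,mL)\leq cm$ for all $m\geq1$. Put $e:=2c+4$. Then $(1-1/p)e\geq c+2$, and hence
$$h^0(X_\eta,mL)\geq\frac{2m}{p^e}$$
for every positive multiple $m$ of $p^e$. Thus $\kappa(L|_{X_\eta})\geq1$. Since $\nu(L|_{X_\eta})=1$, the assertion follows from Lemma~\ref{pencil}.
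\end{proof}

\begin{rem}
The proof is effective. If $L|_F$ is globally generated, then $p^{2c+4}L$ already moves in a pencil on the generic fiber.
\end{rem}

\subsection{Bases of arbitrary dimension}

\begin{lem}\label{reduction}
Let $f:X\to S$ be a fibration with $\dim S\geq1$, and let $s\in S$ be a closed point. There are an algebraically closed field $K\supset k$, a fibration $f':X'\to T$ onto a curve over $K$, and finite morphisms $\alpha:X'\to X_K$ and $\beta:T\to S_K$ with the following properties.
\begin{enumerate}
\item $f_K\circ\alpha=\beta\circ f'$ and $s\in\beta(T)$.
\item The generic fiber $X'_\eta$ admits a finite universal homeomorphism, induced by $\alpha$, onto a base change of $X_\eta$ by a field extension.
\end{enumerate}
In particular, a nef Cartier divisor on $X$ has the same $\kappa$ and the same $\nu$ on $X_\eta$ as on $X'_\eta$.
\end{lem}

\begin{proof}
Let $K$ be an algebraic closure of $k(S)$, and let $\xi\in S_K$ be the tautological closed point. It lies over the generic point of $S$. Choose an integral curve in $S_K$ through $s$ and $\xi$, and let $T_0$ be its normalization. The generic point of $T_0$ lies over the generic point of $S$. So the generic fiber of $X\times_ST_0\to T_0$ is
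$$V:=X_\eta\otimes_{k(S)}K(T_0).$$

Since $X_\eta$ is normal and geometrically connected, $V$ is connected and geometrically unibranch. Thus $V$ is irreducible, and the normalization of $V_{\rm red}$ is universally homeomorphic to $V$. Let $X'$ be the normalization of the reduced closure of $V$ in $X\times_ST_0$, and let $X'\to T\to T_0$ be the Stein factorization. Then (1) and (2) hold. The last assertion follows from Fact~\ref{frob}, flat base change and the projection formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{0main}]
(1) We may assume $\dim S\geq1$ and $L|_{X_\eta}\not\equiv0$. Take $f':X'\to T$ as in Lemma~\ref{reduction}. The divisor $\alpha^*L$ is nef with $\nu(\alpha^*L)=1$, and it is not numerically trivial on $X'_\eta$. It is semi-ample on the fiber over any point of $\beta^{-1}(s)$, because this fiber maps to $X_s$. By Theorem~\ref{curvecase}, applied over $K$, we obtain $\kappa(L|_{X_\eta})=\nu(L|_{X_\eta})=1$. Now apply Lemma~\ref{pencil}.

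(2) We may assume $n:=\dim X\geq2$. Let $H$ be ample. If $L\cdot F\cdot H^{n-2}=0$, then $L\equiv cF$ for some $c\in\Q$ by Fact~\ref{hodge}. Hence $L\sim_\Q cF$ by Fact~\ref{fp}, and we are done.

Otherwise, $L|_{X_\eta}$ is semi-ample by (1), and $(L+F)^2\cdot H^{n-2}>0$. By Remark~\ref{relative} and Proposition~\ref{descent}(3), $L+F$ is semi-ample. Thus $L$ is $f$-semi-ample.
\end{proof}

\subsection{Lefschetz theorem}

\begin{proof}[Proof of Corollary~\ref{0lefschetz}]
Let $A_0$ be an effective ample divisor on which $L$ is semi-ample. By Fact~\ref{frob}, we may replace $A_0$ by a very ample multiple. Take $A_1\in|A_0|$ with no component in common with $A_0$, and put $B:=A_0\cap A_1$. Since $n:=\dim X\geq3$ and $L\cdot A_0^{n-1}>0$, there is a curve $\Gamma\subset B$ with $L\cdot\Gamma>0$.

The total space of the pencil spanned by $A_0$ and $A_1$ is an irreducible divisor in $X\times\PP^1$, birational to $X$, which contains $\Gamma\times\PP^1$. Let $X'$ be its normalization, and let $f:X'\to T$ be the fibration in the Stein factorization of $X'\to\PP^1$. We write $L$ for all of its pull-backs.

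Some fiber of $f$ maps into $A_0$, so $L$ is semi-ample on it. Some fiber contains a curve mapping onto $\Gamma$, so $L|_{X'_\eta}\not\equiv0$. By Theorem~\ref{curvecase}, $L|_{X'_\eta}$ is semi-ample. By Remark~\ref{relative} and Proposition~\ref{descent}(1), there are a birational model $\widetilde X$ of $X'$ and a fibration $g:\widetilde X\to Y$ over $T$ onto a smooth surface such that $L\sim_\Q g^*L_Y$.

Choose a normal projective surface $Z$ with a morphism to $\widetilde X$ whose image in $X\times\PP^1$ is $\Gamma\times\PP^1$. On $Z$, the divisor $L$ is pulled back from an ample divisor on $\Gamma$. Hence $\kappa(L|_Z)=1$ and $L|_Z\cdot F|_Z>0$. Both $L$ and $F$ come from $Y$, so $Z\to Y$ is surjective. Therefore
$$\kappa(L)=\kappa(L_Y)=\kappa(L|_Z)=1,$$
and $L$ is semi-ample by Lemma~\ref{pencil}.
\end{proof}

\section{Non-vanishing theorem}

We subtract fibers from $L$ until it is about to lose nefness. If the numerical dimension drops to one, then Theorem~\ref{curvecase} applies. If it does not, we use the following lemma, which is a form of the divisorial Zariski decomposition \cite[Chapter~III]{Nakayama}.

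\begin{lem}\label{blowup}
Let $V$ be a regular projective variety of dimension $d\geq2$ over a field, and let $L$ be a nef Cartier divisor with $\nu(L)=1$. Let $\pi:W\to V$ be the blow-up of a closed point, with exceptional divisor $E$. If $\pi^*L-\sigma E$ is pseudo-effective for some $\sigma>0$, then $L$ is numerically equivalent to an effective $\Q$-divisor.
\end{lem}

\begin{proof}
Let $H$ be ample on $W$ and put $q(x,y):=x\cdot y\cdot H^{d-2}$. We write $L$ for $\pi^*L$. Then $q(L,L)=q(L,E)=0$. The pseudo-effective cone of $W$ is closed and contains no line, so
$$L-\sigma E\equiv\xi_1+\dots+\xi_r$$
where each $\xi_i$ spans an extremal ray. Since $L$ is nef, we have $q(L,\xi_i)=0$ for every $i$. Let $\xi$ be one of the $\xi_i$.

If $q(\xi,\xi)\geq0$, then $\xi$ is proportional to $L$ by Fact~\ref{hodge}.

Assume $q(\xi,\xi)<0$, and write $\xi$ as a limit of effective $\R$-divisors $Z_j$. Then $q(\xi,Z_j)<0$ for $j\gg0$, so $q(\xi,P)<0$ for some prime divisor $P$. Write $Z_j=a_jP+Z_j'$, where $P$ is not a component of $Z'_j$. The $a_j$ are bounded. Passing to a subsequence, we get $\xi=aP+\xi'$ with $\xi'$ pseudo-effective and $q(\xi',P)\geq0$. Hence $a>0$, and $\xi$ is proportional to $P$ by extremality.

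We conclude that $(1-\lambda)L\equiv\sigma E+G$ for some $\lambda\in\R$ and some effective $\R$-divisor $G$. Intersecting with $H^{d-1}$ shows $\lambda<1$. So the class of $L$ lies in the cone spanned by finitely many prime divisors. Since the class is rational, it is represented by an effective $\Q$-divisor. This divisor has degree zero on the curves in $E$, so it is the pull-back of an effective $\Q$-divisor on $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{0nonv}]
Let $n=\dim X$ and let $H$ be ample. By the assumption on the special fiber,
$$L\cdot F\cdot H^{n-2}>0\quad\text{and}\quad L^i\cdot F\cdot H^{n-1-i}=0\ \text{ for }2\leq i\leq n-1.$$
If $n=2$, then $L$ is ample on $X_\eta$. Thus we assume $n\geq3$. Let $c\geq0$ be the largest real number such that $M:=L-cF$ is nef.

\setcounter{step}{0}
\begin{step}
In this step, we reduce the proof to the case $M^2\cdot H^{n-2}>0$.

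If $M^2\cdot H^{n-2}=0$, then $c=L^2\cdot H^{n-2}/(2L\cdot F\cdot H^{n-2})$ is rational and $\nu(M)=1$. We apply Theorem~\ref{curvecase} to a multiple of $M$. It shows that $L|_{X_\eta}$ is semi-ample, which is more than we need.
\end{step}

\begin{step}
In this step, we find a rational number $c'>c$ such that, for $N:=L-c'F$, the divisor $N+\delta H$ is big for all $0<\delta\leq1$.

For such $\delta$, we have
\begin{align*}
(M+\delta H)^n&\geq\delta^{n-2}M^2\cdot H^{n-2},\\
(M+\delta H)^{n-1}\cdot F&\leq\delta^{n-2}\big(H^{n-1}\cdot F+(n-1)L\cdot F\cdot H^{n-2}\big).
\end{align*}
By Fact~\ref{siu}, $M+\delta H-\epsilon F$ is big for every sufficiently small $\epsilon>0$, with a bound independent of $\delta$. We choose $\epsilon$ so that $c':=c+\epsilon$ is rational.
\end{step}

Since $N$ is not nef, there is a curve $\Gamma$ with $N\cdot\Gamma<0$. Since $L$ is nef, $\Gamma$ dominates $T$.

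\begin{step}
In this step, we find $\sigma>0$ such that $\mult_\Gamma G\geq\sigma$ for every small rational $\delta>0$ and every effective $\Q$-divisor $G\sim_\Q N+\delta H$.

Fix an integer $a>0$ such that $T_X(aH)$ is globally generated. Then $\Sym^j\Omega_X$ is a subbundle of a direct sum of copies of $\OO_X(jaH)$. Let $\gamma:\Gamma'\to X$ be the normalization of $\Gamma$. The graph of $\gamma$ is a smooth curve in $\Gamma'\times X$, with conormal bundle $\gamma^*\Omega_X$.

Let $u$ be a section of $m(N+\delta H)$ with divisor $mG$, and put $j:=m\mult_\Gamma G$. This is also the multiplicity of $mG$ at a general point of $\Gamma$. Hence the pull-back of $u$ to $\Gamma'\times X$ vanishes to order exactly $j$ along the graph. Its leading term is a non-zero section of
$$\gamma^*\big(\Sym^j\Omega_X\otimes\OO_X(m(N+\delta H))\big).$$
Therefore $jaH\cdot\Gamma+m(N+\delta H)\cdot\Gamma\geq0$. If $\delta$ is so small that $(N+\delta H)\cdot\Gamma\leq\frac12N\cdot\Gamma$, we obtain
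$$\mult_\Gamma G=\frac jm\geq\sigma:=\frac{-N\cdot\Gamma}{2aH\cdot\Gamma}.$$
\end{step}

The generic point of $\Gamma$ is a closed point of the regular variety $X_\eta$. Let $\pi$ be its blow-up, with exceptional divisor $E$. By Step~2 and Step~3, $\pi^*(L+\delta H)-\sigma E$ is $\Q$-linearly equivalent to an effective divisor for all small rational $\delta>0$. Thus $\pi^*L-\sigma E$ is pseudo-effective, and the assertion follows from Lemma~\ref{blowup}.
\end{proof}

\section{Abundance theorem}

\subsection{Creating a semi-ample fiber}
In Theorem~\ref{0abundance}, no fiber is known to be semi-ample at the outset. We create one by a blow-up, as in the deformation to the normal cone. The blow-up lowers the degree of the normal bundle of $D$, and this is where its positivity is used.

\begin{lem}\label{cone}
Let $f:X\to T$ be a fibration onto a curve and let $D$ be an effective Cartier divisor. Let $F$ be a closed fiber with no component in common with $D$, and assume that $D$ is torsion on $D\cap F$. Let $d$ be a positive integer, and let $\pi:X'\to X$ be the normalized blow-up of the ideal $\OO_X(-D)+\OO_X(-dF)$. Write $\OO_{X'}(-E)$ for the inverse image of this ideal, and put
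$$D':=\pi^*D-E.$$
Then the following assertions hold.
\begin{enumerate}
\item $D'$ is effective, and $D'\sim\pi^*(D-dF)$ on $\Supp D'$.
\item $D'$ is semi-ample on the fiber $\pi^*F$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $F':=d\pi^*F-E$. By the definition of the blow-up, $D'$ and $F'$ are disjoint effective Cartier divisors. Since $D'-F'=\pi^*(D-dF)$, we obtain (1).

The divisor $E$ maps into $D\cap F$ as a set, and $D-dF$ is torsion there. By Fact~\ref{frob}, there is $r\geq1$ with $\OO_E(rD')\simeq\OO_E(rF')$. Hence
$$\OO_E(rD'-F')\simeq\OO_E((r-1)F')$$
has a section which generates it outside $F'$. Consider the exact sequence
$$0\to\OO_E(rD'-F')\to\OO_{E+F'}(rD')\to\OO_{F'}(rD')\to0.$$
The first map is an isomorphism outside $F'$. So we get a section of $\OO_{E+F'}(rD')$ which generates it outside $F'$. The canonical section of $rD'$ generates it along $F'$, because $D'\cap F'=\emptyset$. Thus $rD'$ is globally generated on $E+F'=d\pi^*F$.
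\end{proof}

\begin{prop}\label{moving}
Let $f:X\to S$ be a fibration with $\dim S\geq1$, and let $A$ be an ample Cartier divisor on $S$. Let $D$ be an effective Cartier divisor such that $f(\Supp D)=S$ and $D-f^*A$ is torsion on $\Supp D$. Then $D|_{X_\eta}$ is semi-ample of numerical dimension one.
\end{prop}

\begin{proof}
The divisor $D$ is nef, because it is nef on its own support. On $X_\eta$, it is non-zero and numerically trivial on its own support. Hence $\nu(D|_{X_\eta})=1$. By Lemma~\ref{pencil}, it suffices to show $\kappa(D|_{X_\eta})\geq1$. The hypotheses pass to the fibration of Lemma~\ref{reduction}, so we may assume that $S$ is a curve.

We apply Lemma~\ref{cone} to a general fiber $F$ and to $d:=\deg A>0$. Since $D-dF$ is numerically trivial on $\Supp D$, the divisor $D'$ is numerically trivial on $\Supp D'$. Hence $D'$ is nef and $\nu(D')=1$. It is semi-ample on one fiber of $X'\to S$. Over the generic point of $S$, the pair $(X',D')$ coincides with $(X,D)$. The assertion now follows from Theorem~\ref{curvecase}.
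\end{proof}

\subsection{Proof of the abundance theorem}

\begin{proof}[Proof of Theorem~\ref{0abundance}]
By Fact~\ref{fp}, (FP) implies (TO). Let $f:X\to S$ be the fibration defined by $M$. After multiplying $D$ and $M$ by the same positive integer, we may assume that $D$ is Cartier and that $M\sim f^*A$ for an ample Cartier divisor $A$. The divisor $D$ is nef, because it is nef on its own support.

Put $n:=\dim X$ and $j:=\dim f(\Supp D)$. By assumption, $j\geq1$. Let $H$ be ample on $X$. We have
$$D^{i+1}\cdot H^{n-i-1}=M^i\cdot D\cdot H^{n-i-1}$$
for $0\leq i\leq n-1$. Therefore $\nu(D)=j+1$.

\setcounter{step}{0}
\begin{step}
In this step, we prove that $j\geq\dim S-1$.

Suppose $j\leq\dim S-2$, and consider $q(x,y):=x\cdot y\cdot M^j\cdot H^{n-j-2}$. Then
$$q(M,M)>0,\qquad q(M,D)=q(D,D)=0,\qquad q(D,H)>0.$$
By Fact~\ref{hodge}, $q$ is negative semi-definite on $M^\perp$. The isotropic vector $D\in M^\perp$ is therefore orthogonal to all of $M^\perp$, as well as to $M$. This contradicts $q(D,H)>0$.
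\end{step}

\begin{step}
In this step, we prove the assertions.

Assume $j=\dim S-1$. Then $D$ is vertical and $\nu(D)=\dim S$. We apply Proposition~\ref{descent} with $Y=S$.

Assume $j=\dim S$. By Proposition~\ref{moving}, $D|_{X_\eta}$ is semi-ample of numerical dimension one. By Remark~\ref{relative}, we can apply Proposition~\ref{descent} with a variety $Y$ of dimension $\dim S+1=\nu(D)$.

In both cases, part (2) of that proposition gives $\kappa(D)=\nu(D)$. Part (3) gives the semi-ampleness when $k=\fff$ and $\nu(D)=2$.
\end{step}
This completes the proof.
\end{proof}

\subsection{An example}
Neither of the two global assumptions on $L$ in Theorem~\ref{0main} can be omitted, even if $L$ is nef of numerical dimension one on every fiber.

\begin{ex}\label{example}
There are a smooth projective threefold $X$ over $\fff$, a fibration $X\to\PP^1$ and divisors $L_1$ and $L_2$ with the following properties.
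\begin{enumerate}
\item Each $L_i$ is nef on every fiber and semi-ample on the fiber over $0$, but it has Iitaka dimension zero on the generic fiber.
\item $L_1$ is nef and $\nu(L_1)=2$.
\item $L_2^2\equiv0$.
\end{enumerate}
\end{ex}

\begin{proof}[Construction]
By \cite[Theorem~6.1]{Totaro}, there are a smooth projective surface $Y$ over $\fff$ and a smooth curve $C\subset Y$ with $C^2=0$ and $\kappa(C)=0$. Let $X$ be the blow-up of $Y\times\PP^1$ along $C\times\{0\}$, and let $D$ be the proper transform of $C\times\PP^1$. By Lemma~\ref{cone} with $d=1$, the divisor $D$ is semi-ample on the fiber over $0$, and $D|_D\equiv-F|_D$. Put
$$L_1:=D+F,\qquad L_2:=2D+F.$$
Then (1) holds. The divisor $L_1$ is numerically trivial on $D$ and non-negative on every curve not contained in $D$, so it is nef. Finally, $D^2\equiv-D\cdot F$ gives $L_1^2\equiv D\cdot F\not\equiv0$, $L_1^3=0$ and $L_2^2\equiv0$.
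\end{proof}

The divisors $C\times\PP^1\subset Y\times\PP^1$ and $D\subset X$ also show that Proposition~\ref{moving} fails over a curve when $\deg A=0$ or $\deg A<0$.

\end{document}
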